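\documentclass[12pt]{article}

\title{A simpler proof of Seymour's 6-flow theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\Z{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Seymour, all bridgeless graphs admit nowhere-zero 6-flows. We simplify the short proof of DeVos and Nurse by replacing the two cases of their induction with a single step. The argument takes place in one fixed graph and needs no contraction, no gluing of flows and no appeal to Menger's theorem.
\end{abstract}

\section{Introduction}

Graphs are finite and may have loops and parallel edges. Let $G=(V,E)$ be an oriented graph. For $X \subseteq V$, write $\delta^+(X)$ for the set of edges leaving $X$ and $\delta^-(X)$ for the set of edges entering it. The \emph{boundary} of a function $\varphi$ from $E$ to an abelian group $\Gamma$ is given by
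\[ \partial\varphi(v) = \sum_{e \in \delta^+(v)} \varphi(e) - \sum_{e \in \delta^-(v)} \varphi(e) \qquad (v \in V). \]
We call $\varphi$ a \emph{$\Gamma$-flow} if $\partial\varphi = 0$, and \emph{nowhere-zero} if no edge has value $0$. A \emph{$k$-flow} is a $\Z$-flow whose values are less than $k$ in absolute value. Reversing an edge and negating its value does not affect the boundary, so we are free to choose the orientation.

The central open problem about these flows is the following. (See \cite[Chapter~6]{Diestel} for background.)

\begin{conjecture}[Tutte \cite{T54}]
If $G$ is 2-edge-connected, then $G$ admits a nowhere-zero 5-flow.
\end{conjecture}

Seymour came within one of the conjectured bound.

\begin{theorem}[Seymour \cite{S}]
\label{seymour}
If $G$ is 2-edge-connected, then $G$ admits a nowhere-zero 6-flow.
\end{theorem}

The same then holds for all bridgeless graphs, one component at a time. Our aim is to prove Theorem~\ref{seymour} as simply as we can. As usual, a classical result lets us work modulo~6.

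\begin{theorem}[Tutte \cite{T49}]
\label{lift}
A graph with a nowhere-zero $\Z_k$-flow also has a nowhere-zero $k$-flow.
\end{theorem}

Call $0$ and $\pm 2$ the \emph{even} elements of $\Z_6$, and the other three \emph{odd}. Seymour's basic idea is that once all edges of a cycle have odd values, any even amount can be routed through the cycle without creating a zero. His two proofs begin with a reduction to 3-connected graphs. The two proofs of DeVos, Rollov\'a and \v{S}\'amal \cite{DRS}, which settle the values modulo 3 before the parities, reduce to 3-edge-connected cubic graphs. So does a recent proof of Jafari \cite{J}, which rests on fractional tree packing and simultaneous approximation. DeVos, McDonald and Nurse \cite{DMN} avoid this reduction by proving a more general statement about boundaries.

The simplest proof we know of, and the closest to ours, is due to DeVos and Nurse \cite{DN}. They show by induction that the flow can be made even on all edges at a given vertex $u$, and they have two cases. If $G-u$ has a cut-edge, they apply induction to two contractions of $G$ and glue the resulting flows, after a change of sign if necessary. If not, they use Menger's theorem to join the ends of two edges at $u$ by two edge-disjoint paths in $G-u$. They contract these paths, contract the edges joining them to $u$, apply induction, and extend the flow back through both contractions.

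We keep their induction hypothesis: Lemma~\ref{main} below is their statement, with a set of vertices in the role of $u$. We also use Seymour's idea, and the change of sign, which appears in both \cite{DMN} and \cite{DN}. What is new is that the change of sign can drive the entire induction. Any one edge at the root can be made nonzero by negating a suitable part of the flow, so there is no need for a second edge back to the root. Cut-edges of $G-u$ are then no obstacle, and the case devoted to them disappears. What remains is one closed trail, one use of the induction hypothesis and one choice of sign. The only structural argument is a short rerouting of the trail, of the kind familiar from Whitney's characterization of 2-connected graphs.

\section{A Reduction to Modular Flows}

Theorem~\ref{seymour} will be deduced from the following lemma, which is proved in Section~\ref{proof}.

\begin{lemma}
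\label{main}
Let $G=(V,E)$ be an oriented 2-edge-connected graph and let $\emptyset \neq U \subseteq V$. Then there is a nowhere-zero function $\varphi : E \to \Z_6$ such that
\begin{enumerate}[label=(\arabic*)]
\item $\partial\varphi(v) = 0$ for every $v \in V \setminus U$, and
\item $\varphi$ is even on every edge with an end in $U$.
\end{enumerate}
\end{lemma}

The rest of this section is standard. We include the usual proof of Theorem~\ref{lift} (compare \cite[Chapter~6]{Diestel}) only so that the paper depends on no outside result.

\begin{observation}
\label{cut}
For every $\varphi : E \to \Gamma$ and $X \subseteq V$,
\[ \sum_{v \in X} \partial\varphi(v) = \sum_{e \in \delta^+(X)} \varphi(e) - \sum_{e \in \delta^-(X)} \varphi(e). \]
In particular, $\sum_{v \in V} \partial\varphi(v) = 0$.
\end{observation}

\begin{proof}
An edge with both ends in $X$ contributes zero to the left-hand side.
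\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Represent the given flow by a function $\psi : E \to \{\pm 1, \ldots, \pm(k-1)\}$ with $\sum_v |\partial\psi(v)|$ minimum, and reverse edges to make $\psi$ positive. If $\psi$ is not a flow, then $\partial\psi(v) > 0$ for some $v$. No edge leaves the set of vertices reachable from $v$ by directed paths, so by Observation~\ref{cut} this set contains a vertex $w$ with $\partial\psi(w) < 0$. Both boundaries are multiples of $k$, so subtracting $k$ on each edge of a directed path from $v$ to $w$ gives a representative with a smaller sum, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{seymour}]
Apply Lemma~\ref{main} with $U$ a single vertex. By Observation~\ref{cut} the boundary vanishes at this vertex too. We thus have a nowhere-zero $\Z_6$-flow, and Theorem~\ref{lift} applies.
\end{proof}

\section{The Proof}
\label{proof}

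Paths and trails in this section need not follow the orientation. A \emph{trail} is a walk with no repeated edge, and a single vertex counts as a closed trail. To \emph{send} $a$ along a trail is to add $a$ on its forward edges and subtract $a$ on its backward edges. This adds $a$ to the boundary at the first vertex, subtracts $a$ at the last, and has no other effect on the boundary.

\begin{proof}[Proof of Lemma \ref{main}]
We use induction on $|V \setminus U|$. If $U = V$, give every edge the value $2$. Otherwise choose an edge $e = ux$ with $u \in U$ and $x \notin U$, and assume it is directed toward $x$.

Let $R$ be the set of vertices that lie on a closed trail through $x$ in $G-U$. Since $x \in R$, $u \notin R$ and $e$ is not a cut-edge, there is an edge $f = yz$ other than $e$ with $y \in R$ and $z \notin R$. Fix a closed trail $C$ through $x$ and $y$ in $G-U$, and put $W = U \cup V(C)$. Let $Z$ be the component of $G-W$ containing $z$ (empty if $z \in U$), and let $F$ consist of $f$ and all edges with an end in $Z$. Then
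\begin{equation}
\text{$f$ is the only edge of $F$ with an end on $C$.} \tag{$*$}
\end{equation}
Indeed, a second such edge would give a trail that leaves $y$ along $f$ and returns through $Z$ to a vertex $y'$ of $C$. Now $y$ and $y'$ divide $C$ into two trails (one trivial if $y = y'$), and continuing along one that contains $x$ gives a closed trail through $x$ and $z$ in $G-U$, contrary to $z \notin R$.

By induction there is a function $\varphi$ satisfying the lemma for $W$. Let $s$ be its net flow out of $V(C)$ on the edges other than $e$:
\[ s = \sum_{g \in \delta^+(V(C))} \varphi(g) \; - \sum_{g \in \delta^-(V(C)) \setminus \{e\}} \varphi(g). \]
If we negate $\varphi$ on $F$, it still satisfies the lemma for $W$, because $F$ contains all or none of the edges at each vertex outside $W$. By $(*)$ this changes $s$ by $\pm 2\varphi(f)$, which is nonzero since $\varphi(f) = \pm 2$. So we may assume that $s \neq 0$.

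For each $v \in V(C)$ in turn, send $\partial\varphi(v)$ from $u$ to $v$ along a path in $C+e$. All edges with an end on $C$ have even values, so the amounts sent are even and no parity changes. Now (1) and (2) hold for $U$, and Observation~\ref{cut} with $X = V(C)$ gives $\varphi(e) = s \neq 0$. Hence only edges of $C$ can have value zero. Finally, send $1$ around $C$. This preserves (1), and it preserves (2) because $C$ avoids $U$. Every edge of $C$ becomes odd, so $\varphi$ is nowhere-zero.
\end{proof}

\end{document}
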